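\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newenvironment{proof}[1][Proof]{\noindent{\textbf{#1}\ \ }}{\hfill$\Box$\bigskip}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Spherical two-distance sets and generalized quadrangles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $-1\leq\beta<0\leq\alpha<1$, let $N_{\alpha,\beta}(d)$ be the largest number of unit vectors in $\mathbb{R}^{d}$ with pairwise inner products in $\{\alpha,\beta\}$. Put $\lambda=(1-\alpha)/(\alpha-\beta)$ and $p=\lfloor-\alpha/\beta\rfloor+1$. Suppose that $\lambda=s+1\geq3$ is an integer and $p\geq\lambda^{C}$, where $C$ is an absolute constant. We show that $N_{\alpha,\beta}(d)/d$ tends to the limit conjectured by Jiang, Tidor, Yao, Zhang and Zhao, and that
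\[
\frac{p}{s+1}\leq\lim_{d\rightarrow\infty}\frac{N_{\alpha,\beta}(d)}{d}\leq\frac{(s+1)p^{2}}{(s+1)^{2}p-s(s^{2}+1)}.
\]
The upper bound is attained when $s$ is a prime power and $s^{3}(s-1)(s^{2}+1)$ divides $p$. It comes from a sharp bound on the rank of a linear hypergraph, for which blow-ups of generalized quadrangles of order $(s,s^{2})$ are extremal.\bigskip
\end{abstract}

Given $-1\leq\beta<0\leq\alpha<1$, let $N_{\alpha,\beta}(d)$ be the largest number of unit vectors in $\mathbb{R}^{d}$ with pairwise inner products in $\{\alpha,\beta\}$, and set
\[
\lambda=\frac{1-\alpha}{\alpha-\beta},\qquad p=\left\lfloor -\frac{\alpha}{\beta}\right\rfloor +1.
\]
Call a symmetric matrix \emph{$p$-colored} if its diagonal entries equal $\lambda$ and its indices can be colored with $p$ colors so that each off-diagonal entry is $0$ or $1$ between different colors, and $0$ or $-1$ within a color. Let $\kappa$ be the infimum of the ratio of rank to order over all positive semidefinite $p$-colored matrices. Constants in $O(1)$ may depend on $\alpha$ and $\beta$.

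Jiang, Tidor, Yao, Zhang and Zhao, having solved the equiangular case $\alpha=-\beta$ in \cite{JTYZZ21}, asked for the limit of $N_{\alpha,\beta}(d)/d$ in general (\cite{JTYZZ23}, Problem 1.1). They proved that
\begin{equation}
N_{\alpha,\beta}(d)\geq d/\kappa-o(d),\label{low}
\end{equation}
with $O(1)$ in place of $o(d)$ if the infimum is attained, and conjectured that the limit is $1/\kappa$ (\cite{JTYZZ23}, Proposition 2.2 and Conjecture 1.11). In their language, $p$-colored matrices are the matrices $\lambda I-A$ of signed graphs with a valid $p$-coloring, and $\kappa=1-1/k_{p}(\lambda)$.

The conjecture is known for $p\leq2$ and for certain irrational $\lambda$ \cite{JTYZZ23}, and for $\lambda<2.0198$ by Jiang and Polyanskii \cite{JiPo}; Jiang and Wang \cite{JiWa} showed that finite lists of forbidden subgraphs reach no further. Large sets occur only for integer $\lambda$, since otherwise $N_{\alpha,\beta}(d)\leq2d+1$ by Neumaier \cite{Neu81}. For integers $\lambda\geq3$ and $p\geq3$ we know of no case in which the limit has been found, and the best upper bound has been $(\lambda+1)pd/(2\lambda)+O(1)$ (\cite{JTYZZ23}, Theorem 1.13).

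For an integer $s\geq2$, put
\[
\xi=\frac{s(s^{2}+1)}{(s+1)^{2}},\qquad m=s^{3}(s-1)(s^{2}+1).
\]
We prove that there is an absolute constant $C$ such that if $\lambda=s+1$ and $p\geq\lambda^{C}$, then the conjecture holds, that is,
\begin{equation}
\lim_{d\rightarrow\infty}\frac{N_{\alpha,\beta}(d)}{d}=\frac{1}{\kappa},\label{main1}
\end{equation}
and moreover
\begin{equation}
\frac{p}{\lambda}\leq\frac{1}{\kappa}\leq\frac{p^{2}}{\lambda(p-\xi)}.\label{main2}
\end{equation}
If $s$ is a prime power, the upper bound in (\ref{main2}) exceeds $1/\kappa$ by at most $2m/p$; and if in addition $m$ divides $p$, then
\begin{equation}
N_{\alpha,\beta}(d)=\frac{p^{2}}{\lambda(p-\xi)}\,d+O(1).\label{main3}
\end{equation}
For instance, if $p$ is a large multiple of $40$, $\alpha=(p-1)/(4p-1)$ and $\beta=-1/(4p-1)$, then $N_{\alpha,\beta}(d)=3p^{2}d/(9p-10)+O(1)$.

A first bound follows from the averaging used by Nikiforov \cite{Nik07} to extend Hoffman's bound on the chromatic number: multiply one vector entrywise by several others, and add up the values of a quadratic form. If $M$ is positive semidefinite, $Z=\sum_{i}\mathbf{z}_{i}\mathbf{z}_{i}^{T}$, and $\mathbf{y}_{i}$ is the entrywise product of $\mathbf{z}_{i}$ and $\mathbf{x}$, then
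\begin{equation}
\sum_{u,v}M_{uv}Z_{uv}x_{u}x_{v}=\sum_{i}\mathbf{y}_{i}^{T}M\mathbf{y}_{i}\geq0.\label{avg}
\end{equation}
In \cite{Nik07} the multiplier $\mathbf{z}_{i}$ equals $-(p-1)$ on color $i$ and $1$ on the other colors, so its values sum to zero over the colors. Then $Z_{uv}$ is $p(p-1)$ within a color and $-p$ between colors. If $M$ is $p$-colored of order $n$, $p\geq2$, and $\mathbf{x}$ is the all-ones vector, (\ref{avg}) shows that $M$ has at most $(p-1)\lambda n$ nonzero off-diagonal entries. As $\rk M\geq(\tr M)^{2}/\tr M^{2}$, we get
\begin{equation}
1/\kappa\leq1+(p-1)/\lambda\label{first}
\end{equation}
for every $\lambda>0$. This already has the leading term of (\ref{main2}).

The exact bound needs a third-moment inequality for functions that sum to zero on every edge of a hypergraph. Recall that a hypergraph is \emph{linear} if any two edges share at most one vertex. Write $e(H)$ for the number of edges of $H$, and $\rk H$ for the real rank of its incidence matrix.

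\begin{theorem}
\label{th1} Let $s\geq2$ and $p\geq17(s+1)^{5}$. If $H$ is a linear $(s+1)$-uniform hypergraph with maximum degree at most $p$, then
\[
\rk H\geq\frac{(s+1)(p-\xi)}{p^{2}}\,e(H).
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{th1}]
Set $\rho=(s+1)(p-\xi)/p^{2}$. Let $H$ be a counterexample with fewest edges and no isolated vertices, let $V$ be its vertex set, and put $n=|V|$. Deleting the edges at a vertex $v$ lowers the rank by at least one. Hence $\rho e(H)>1+\rho(e(H)-\deg v)$, and so
\begin{equation}
\deg v>p/(s+1).\label{mindeg}
\end{equation}

Let $W$ be the space of real functions on $V$ that sum to zero on every edge, and let $k=\dim W$; thus $\rk H=n-k$. Let $Q$ be the orthogonal projection onto $W$, and set $g_{uv}=pQ_{uv}/\xi$ and $y_{u}=g_{uu}$. For all vertices $u,v$ and every edge $e$ we have
\begin{equation}
\sum_{w\in V}y_{w}=\frac{pk}{\xi},\qquad\sum_{w\in V}g_{uw}^{2}=\frac{py_{u}}{\xi},\qquad g_{uv}^{2}\leq y_{u}y_{v},\qquad\sum_{w\in e}g_{uw}=0.\label{facts}
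\end{equation}
Apply (\ref{avg}) with $M=Q$, taking an orthonormal basis of $W$ for the multipliers, so that $Z=Q$. Summing as $\mathbf{x}$ runs through the same basis, we obtain
\begin{equation}
\sum_{u,v\in V}g_{uv}^{3}\geq0.\label{cubic}
\end{equation}
On each edge through $u$, the $s$ numbers $g_{uw}$ with $w\neq u$ sum to $-y_{u}$. By linearity of $H$ and the Cauchy--Schwarz inequality, $py_{u}/\xi\geq y_{u}^{2}\deg u/s$. So (\ref{mindeg}) gives
\begin{equation}
|g_{uv}|\leq s(s+1)/\xi\leq2(s+1)\qquad\text{for all }u,v\in V.\label{ymax}
\end{equation}

Put
\[
a=2s+5+\frac{2}{s}-\frac{1}{s^{2}},\qquad b=1+\frac{3}{s}+\frac{1}{s^{2}}-\frac{1}{s^{3}},\qquad h=\frac{(s+1)^{2}}{s},
\]
and note that $h=a-sb=(s^{2}+1)/\xi$. Let $f$ be the function given by Lemma \ref{le1} below, and let $U$ be the set of vertices with $y_{u}>0$. We shall estimate from both sides the sum
\[
T=\sum_{u\in U}\sum_{v\in V}y_{u}^{3}f(g_{uv}/y_{u}).
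\]

If $v\notin U$, then $g_{uv}=0$ for all $u$, so such $v$ contribute nothing. Summing (\ref{pair}) over all ordered pairs in $U$ and using (\ref{facts}) and (\ref{cubic}), we find that
\begin{equation}
T\leq(s^{2}+1)\sum_{u\in U}\Big(y_{u}^{2}-1+\frac{1}{y_{u}}\Big)\frac{py_{u}}{\xi}\leq hp\Big(\sum_{u\in V}y_{u}^{3}-\frac{pk}{\xi}+n\Big).\label{Tup}
\end{equation}

For the lower bound, put $\delta_{v}=p-\deg v$ and $\Delta=\sum_{v}\delta_{v}$. Fix $u\in U$, set $t_{v}=g_{uv}/y_{u}$, and let $\Gamma(u)$ be the set of vertices other than $u$ that share an edge with $u$. Then $|\Gamma(u)|=s\deg u$ and $\sum_{v\in\Gamma(u)}t_{v}=-\deg u$. Apply (\ref{edge}) to every edge $e$ of $H$, with $I=e\cap\Gamma(u)$, and add the results. Since $f\geq0$,
\begin{align*}
p\sum_{v\in V}f(t_{v}) & \geq\sum_{v\in V}f(t_{v})\deg v\geq-\sum_{v\in\Gamma(u)}(p-\delta_{v})(at_{v}+b)\\
& \geq hp(p-\delta_{u})-a\sum_{v\in\Gamma(u)}\delta_{v}|t_{v}|.
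\end{align*}
Multiply by $y_{u}^{3}/p$ and sum over $u\in U$. Each $v$ lies in at most $sp$ of the sets $\Gamma(u)$, so by (\ref{ymax}),
\begin{equation}
T\geq hp\sum_{u\in V}y_{u}^{3}-8(s+1)^{3}(h+as)\Delta.\label{Tlow}
\end{equation}

We have $\xi\leq s$ and $a\leq2s+6$, whence $\xi(1+as/h)\leq s(2s+3)\leq2(s+1)^{2}$. Comparing (\ref{Tup}) and (\ref{Tlow}), we get
\begin{equation}
pk\leq\xi n+\frac{16(s+1)^{5}}{p}\Delta\leq\xi n+\Big(1-\frac{\xi}{p}\Big)\Delta.\label{null}
\end{equation}
Therefore
\[
p\rk H=p(n-k)\geq\Big(1-\frac{\xi}{p}\Big)(pn-\Delta)=\Big(1-\frac{\xi}{p}\Big)(s+1)e(H),
\]
contrary to the choice of $H$.
\end{proof}

\begin{lemma}
\label{le1} Let $s\geq2$, and let $a,b$ be as above. There is a function $f:\mathbb{R}\rightarrow[0,\infty)$ with $f(0)=0$ that has the following properties.

(i) If $t_{0}+\cdots+t_{s}=0$ and $I\subseteq\{0,\ldots,s\}$, then
\begin{equation}
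\sum_{i=0}^{s}f(t_{i})+\sum_{i\in I}(at_{i}+b)\geq0.\label{edge}
\end{equation}

(ii) If $y,z>0$ and $g^{2}\leq yz$, then
\begin{equation}
y^{3}f\Big(\frac{g}{y}\Big)+z^{3}f\Big(\frac{g}{z}\Big)\leq(s^{2}+1)g^{2}\Big(y^{2}+z^{2}-2+\frac{1}{y}+\frac{1}{z}\Big)-2s^{2}g^{3}.\label{pair}
\end{equation}
\end{lemma}

\begin{proof}
Set $\mu=2-s^{-2}$, $c=s^{2}-s^{-2}$ and $f_{0}(t)=(s^{2}+1)t^{2}-s^{2}t^{3}$, and define
\[
f(t)=\left\{
\begin{array}{ll}
f_{0}(t) & \text{if }t<2/3,\\
f_{0}(t)-ct^{3}(1-t) & \text{if }2/3\leq t\leq1,\\
1+\mu(t-1) & \text{if }t>1.
\end{array}
\right.
\]
The identity $f_{0}(t)=\mu t-(\mu-1)/s^{2}+(t-s^{-2})^{2}(s^{2}-1-s^{2}t)$ shows that
\begin{equation}
f(t)\geq\mu t-(\mu-1)/s^{2}\qquad\text{for }t<2/3.\label{f1}
\end{equation}
For $2/3\leq t\leq1$, put $\delta=1-t$. Then $f(t)=t^{2}(1+s^{2}\delta^{2}+s^{-2}t\delta)$, and so
\begin{align*}
f(t) & =1-\mu\delta+\delta^{2}\big(1+s^{2}t^{2}-s^{-2}(1+t+t^{2})\big)\geq1-\mu\delta,\\
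f(t) & \geq1-(1+t)\delta+s^{2}t^{2}\delta^{2}\geq1-\frac{(1+t)^{2}}{4s^{2}t^{2}}.
\end{align*}
It follows that $f\geq0$ everywhere, and that
\begin{align}
f(t) & \geq\mu t-(\mu-1)\qquad\text{for all }t,\label{f2}\\
f(t) & \geq1-\frac{25}{16s^{2}}\qquad\text{for }t\geq2/3.\label{f3}
\end{align}

Next let $F(t)=f(t)+at+b$. For $t\leq0$,
\[
F(t)=-\frac{1}{s}+\mu\Big(t+\frac{1}{s}\Big)+\Big(t+\frac{1}{s}\Big)^{2}\big((s+1)^{2}-s^{2}t\big),
\]
while $F(t)\geq\mu t+1$ for $t>0$. Hence, for all $t$,
\begin{align}
F(t) & \geq\mu t+(\mu-1)/s,\label{F1}\\
F(t) & \geq-\frac{1}{s}-\frac{1}{s^{2}+3s+1}.\label{F2}
\end{align}
Indeed, (\ref{F2}) follows from (\ref{F1}) if $t\geq-1/s$. If $t<-1/s$, then $(s+1)^{2}-s^{2}t\geq s^{2}+3s+1$, and we complete the square using $\mu\leq2$.

To prove (i), let $j=|I|$. The left side of (\ref{edge}) is $\Sigma=\sum_{i\in I}F(t_{i})+\sum_{i\notin I}f(t_{i})$, which is nonnegative if $j=0$. If $j\geq s$, then (\ref{f2}) and (\ref{F1}) give
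\[
\Sigma\geq(\mu-1)\big(j/s-(s+1-j)\big)\geq0.
\]
Let $1\leq j\leq s-1$. If $t_{i}<2/3$ for all $i\notin I$, then (\ref{f1}) and (\ref{F1}) give
\[
\Sigma\geq(\mu-1)\big(j/s-(s+1-j)/s^{2}\big)\geq0.
\]
Otherwise (\ref{f3}) and (\ref{F2}) give
\[
\Sigma\geq1-\frac{25}{16s^{2}}-\frac{s-1}{s}-\frac{s-1}{s^{2}+3s+1}=\frac{39s^{2}-59s-25}{16s^{2}(s^{2}+3s+1)}>0.
\]

To prove (ii), set $t=g/y$, $t'=g/z$ and $\sigma(y)=(y-1)^{2}(1+1/y)$. Since $y^{3}f_{0}(t)=(s^{2}+1)yg^{2}-s^{2}g^{3}$ and $y+\sigma(y)=y^{2}-1+1/y$, we have to show that
\[
E=y^{3}\big(f(t)-f_{0}(t)\big)+z^{3}\big(f(t')-f_{0}(t')\big)
\]
is at most $(s^{2}+1)g^{2}(\sigma(y)+\sigma(z))$. As $f\leq f_{0}$ on $(-\infty,1]$, we may assume by symmetry that $t>1$. Then $0<t'\leq1/t$.

If $t'\geq2/3$, then $t\leq3/2$, and
\[
f_{0}(t)+ct^{2}(t-1)-f(t)=(t-1)^{2}\big(1-s^{-2}(1+t)\big)\geq0.
\]
Thus $E\leq cg^{3}(1-1/t)-cg^{3}(1-t')\leq0$.

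If $t'<2/3$, then $f(t)\leq t^{2}$ gives $E\leq s^{2}g^{2}(g-y)$. Here
\[
g<2z/3\leq7/9+(z-1)^{2}\leq7/9+\sigma(z).
\]
Also $y+\sigma(y)\geq7/8$, because $\sigma(y)\geq2(1-y)^{2}$ for $y\leq1$. Hence $g-y\leq\sigma(y)+\sigma(z)$, and (ii) follows.
\end{proof}

The next lemma finds a linear hypergraph inside a $p$-colored matrix. Its method, replacing large cliques by nearly orthonormal vectors, is that of Hoffman \cite{Hof77} and of Kim, Koolen and Yang \cite{KKY16}, extended to signed graphs by Cao, Koolen, Liu and Yang \cite{CKLY}. We give a proof, since we need a statement about rank for matrices that are only locally semidefinite.

We use the following weak form of a theorem of Jin, Milojevi\'{c}, Tomon and Zhang \cite{JMTZ}: there are absolute constants $\gamma,r_{0}>0$ such that every graph with average degree $r\geq r_{0}$ and least eigenvalue at least $-r^{\gamma}$ has a clique of order at least $\sqrt{r}$. Write $M[X]$ for the principal submatrix of $M$ on a set $X$.

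\begin{lemma}
\label{le2} For every integer $\lambda\geq3$ there are $R=R(\lambda)$ and $D\leq\lambda^{C_{1}}$, with $C_{1}$ an absolute constant, such that the following holds for all $p$. Let $M$ be a $p$-colored matrix whose principal submatrices of order at most $R$ are positive semidefinite. Then its index set has a partition $X\cup Y$ such that
\[
\rk M\geq\rk M[X]+|Y|/D,
\]
and $M[X]$ is the Gram matrix of the incidence vectors of the edges of a linear $\lambda$-uniform hypergraph with maximum degree at most $p$.
\end{lemma}

\begin{proof}
Call the indices \emph{points}, identify them with the standard basis vectors, and write $\langle x,y\rangle=x^{T}My$. Each computation below involves a number of points bounded in terms of $\lambda$. We take $R$ larger than all these numbers, so $\langle x,x\rangle\geq0$ and the Cauchy--Schwarz inequality are available. Set
\[
K=128\lambda^{5},\qquad\varepsilon=\frac{2\lambda^{2}}{K}=\frac{1}{64\lambda^{3}},\qquad\eta=4\lambda^{2}\varepsilon=\frac{1}{16\lambda}.
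\]

A \emph{clique} will be a set $A$ of exactly $K$ points with $M_{uv}=1$ for all distinct $u,v\in A$. Its points have distinct colors. Write $e_{A}$ for the average of the points of a nonempty set $A$; for a clique, $\langle e_{A},e_{A}\rangle=1+(\lambda-1)/K$. If a clique is split into nonempty parts $A_{1}$ and $A_{0}$, then $z=e_{A_{1}}-e_{A_{0}}$ satisfies $\langle z,z\rangle=(\lambda-1)(1/|A_{1}|+1/|A_{0}|)$. Thus
\begin{equation}
\min\{|A_{1}|,|A_{0}|\}\,\langle x,z\rangle^{2}\leq2(\lambda-1)\langle x,x\rangle.\label{split}
\end{equation}

Let $A$ be a clique and $v\notin A$, and split $A$ according to whether $M_{uv}=1$. By (\ref{split}) with $x=v$, one part has at most $2\lambda(\lambda-1)$ points. Since $M_{uv}=-1$ for at most one $u\in A$, the number $\langle v,e_{A}\rangle$ is within $\varepsilon$ of $0$ or of $1$. For $v\in A$ it is within $\varepsilon$ of $1$. Let $L(A)\supseteq A$ be the set of points for which it is within $\varepsilon$ of $1$.

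Given another clique $A'$, split it according to membership in $L(A)$. By (\ref{split}) with $x=e_{A}$, one part has at most $2(\lambda-1)(1+\varepsilon)/(1-2\varepsilon)^{2}\leq2\lambda^{2}$ points. So $\langle e_{A},e_{A'}\rangle$ is within $2\varepsilon$ of $0$ or of $1$. In the second case $\langle e_{A}-e_{A'},e_{A}-e_{A'}\rangle\leq6\varepsilon$. Then $|\langle v,e_{A}-e_{A'}\rangle|\leq\sqrt{6\lambda\varepsilon}<1/2$ for every point $v$, and so $L(A)=L(A')$.

Call the distinct sets $L(A)$ \emph{lines}. For each line $L$, choose one clique $A$ with $L(A)=L$ and set $c_{L}=e_{A}$. Let $B$ be the incidence matrix of lines against points. We have shown that $\langle v,c_{L}\rangle$ is within $\varepsilon$ of $B_{Lv}$, and that the Gram matrix of the vectors $c_{L}$ is entrywise within $2\varepsilon$ of the identity.

No point $v$ is on $\lambda+1$ lines, for subtracting their vectors from $v$ would give a vector $x$ with
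\[
\langle x,x\rangle\leq-1+2(\lambda+1)(\lambda+2)\varepsilon<0.
\]
Set $S=M-B^{T}B$ and $v'=v-\sum_{L\ni v}c_{L}$. The matrix $S$ is integral, $0\leq S_{vv}\leq\lambda$, and
\begin{equation}
|\langle v',w'\rangle-S_{vw}|\leq2\lambda\varepsilon+2\lambda^{2}\varepsilon\leq\eta.\label{red}
\end{equation}

Let $X$ be the set of points on exactly $\lambda$ lines, and let $Y$ be the set of the other points. If $v\in X$, then $S_{vv}=0$, and (\ref{red}) gives $|S_{vw}|\leq\eta+\sqrt{\eta(\lambda+\eta)}<1$ for all $w$. So the rows of $S$ indexed by $X$ vanish. In particular, two points of $X$ share at most one line, and if they share one, their colors differ. Taking the lines as vertices and the points of $X$ as edges, we obtain the required hypergraph.

We next bound the number of points $w\neq v$ with $S_{vw}\neq0$, for a fixed point $v$. Distinct points on a common line have a nonpositive entry in $S$. Suppose that a line through $v$ contains $q=2\lambda^{2}$ such points $w$, and let $x$ be the sum of their vectors $w'$. By (\ref{red}), $\langle v',x\rangle\leq-q(1-\eta)$ and $\langle x,x\rangle\leq q\lambda+q^{2}\eta$. Hence $(1-\eta)^{2}\leq(\lambda+\eta)(\lambda/q+\eta)$, which is false. So fewer than $2\lambda^{3}$ of the points $w$ share a line with $v$.

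For the remaining points $w$ we have $S_{vw}=M_{vw}=\pm1$. Any $q$ of them with the same color have the same sign, and their sum $x$ satisfies $|\langle v,x\rangle|=q$ and $\langle x,x\rangle\leq q\lambda$. Thus each color accounts for at most $\lambda^{2}$ of them.

Now let $P$ be a set of $q$ of these points with distinct colors, all different from the color of $v$. Then $M_{vw}=1$ on $P$. So $P$ contains no clique $A$, since otherwise $L(A)$ would contain both $v$ and $A$. On the other hand, $M[P]-\lambda I$ is the adjacency matrix of a graph with least eigenvalue at least $-\lambda$. If $r$ is its average degree, the Cauchy--Schwarz inequality for $v$ and the sum of $P$ gives $q^{2}\leq\lambda q(\lambda+r)$, that is, $r\geq q/\lambda-\lambda$. For $q=\lambda^{C_{0}}$, with $C_{0}$ a large absolute integer, we get $r\geq\max\{r_{0},\lambda^{1/\gamma},K^{2}\}$, and the theorem of \cite{JMTZ} yields a clique, a contradiction.

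Hence each row of $S$ has fewer than $D=2\lambda^{3}+\lambda^{C_{0}+2}$ nonzero off-diagonal entries. We can therefore choose $Y'\subseteq Y$ greedily so that $|Y'|\geq|Y|/D$ and $S[Y']$ is diagonal. Its diagonal entries are positive. On $X\cup Y'$ both $B^{T}B$ and $S$ are positive semidefinite, so every null vector of $M[X\cup Y']$ vanishes on $Y'$ and restricts to a null vector of $M[X]$. Thus $\rk M\geq\rk M[X]+|Y'|$.
\end{proof}

\begin{proof}[Proof of (\ref{main1}), (\ref{main2}) and (\ref{main3})]
Take $C$ so large that $p\geq17\lambda^{5}$ and $p\geq\lambda D$; one more condition on $C$ appears below.

If the edges of a linear $\lambda$-uniform hypergraph $H$ are partitioned into $p$ matchings, the Gram matrix of their incidence vectors is $p$-colored. Hence
\begin{equation}
\kappa\leq\rk H/e(H).\label{hyp}
\end{equation}
Take the axis-parallel lines of $\mathbb{Z}_{p}^{\lambda}$ as vertices and its points as edges, colored by the sum of their coordinates. Then (\ref{hyp}) gives $\kappa\leq\lambda/p\leq1/D$. Next, Lemma \ref{le2} and Theorem \ref{th1} show that every positive semidefinite $p$-colored matrix has rank at least $\rho|X|+|Y|/D$, where $\rho=\lambda(p-\xi)/p^{2}\leq1/D$. So $\kappa\geq\rho$, and (\ref{main2}) is proved.

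Now take $N$ unit vectors in $\mathbb{R}^{d}$ with pairwise inner products in $\{\alpha,\beta\}$, and join two of them if their inner product is $\beta$. We use the structure theorem of \cite{JTYZZ23}, Theorem 1.7. It gives $\Delta_{0}=\Delta_{0}(\alpha,\beta)$ such that, after at most $\Delta_{0}$ vertices are removed, the remaining graph $G$ differs from a complete $p$-partite graph $G_{0}$, with possibly empty parts, in a graph of maximum degree at most $\Delta_{0}$. Writing $J$ for the all-ones matrix, the Gram matrix of the remaining vectors is $(\alpha-\beta)(M+M_{0})$, where
\[
M=\lambda I-A(G)+A(G_{0}),\qquad M_{0}=\frac{\alpha}{\alpha-\beta}J-A(G_{0}).
\]
The matrix $M$ is $p$-colored and $\rk M_{0}\leq p$. Hence $\rk M\leq d+p$, and $M$ has at most $p$ negative eigenvalues.

Call a set of at most $R$ indices \emph{bad} if its principal submatrix of $M$ is not positive semidefinite. Choose a maximal family of disjoint bad sets with no nonzero entries of $M$ between them. It has at most $p$ members. Delete these sets and every index joined to them by a nonzero entry; this removes at most $pR(\Delta_{0}+1)$ indices and leaves no bad set. Apply Lemma \ref{le2} to what remains. Since $M[X]$ is positive semidefinite and $p$-colored,
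\[
d+p\geq\kappa|X|+|Y|/D\geq\kappa(N-O(1)).
\]
Thus
\begin{equation}
N_{\alpha,\beta}(d)\leq d/\kappa+O(1),\label{up}
\end{equation}
which with (\ref{low}) proves (\ref{main1}).

Finally, let $s$ be a prime power. We recall some facts about the nonsingular Hermitian surface in $PG(3,s^{2})$ (see \cite{PaTh}). Let $H_{0}$ be the hypergraph whose vertices are the $(s+1)(s^{3}+1)$ lines on the surface, with one edge for each point of the surface, formed by the $s+1$ lines through it. Then $H_{0}$ is a generalized quadrangle of order $(s,s^{2})$; in particular it is linear and $(s^{2}+1)$-regular. The functions that sum to zero on all its edges form the eigenspace of its collinearity graph to the eigenvalue $-(s^{2}+1)$, which has dimension $s(s^{2}-s+1)$. A nontangent plane meets each line on the surface in exactly one point, so it defines a perfect matching of $H_{0}$. Each point of the surface lies on exactly $s^{3}(s-1)$ nontangent planes.

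Let $p'$ be the least multiple of $m$ with $p'\geq p$, and put $t=p'/(s^{2}+1)$. Listing each of these matchings $p'/m$ times, we get $p'$ perfect matchings that cover every edge of $H_{0}$ exactly $t$ times. By Wilson \cite{Wil74}, there are at least $t^{1/17}-2$ mutually orthogonal Latin squares of order $t$ for all sufficiently large $t$. So if $C$ is large there are $s$ of them. Equivalently, $s+1$ disjoint $t$-sets have $t^{2}$ transversals, any two sharing at most one element, that split into $t$ perfect matchings.

Replace each vertex of $H_{0}$ by $t$ copies and each edge by such a system of transversals. Assign the $t$ matchings of this system to the $t$ listed matchings that contain the edge. The result is a linear hypergraph on $n=t(s+1)(s^{3}+1)$ vertices, with edges partitioned into $p'$ perfect matchings. Keep $p$ of these matchings, and call the hypergraph $H$. A function that sums to zero on the edges of $H_{0}$ lifts to one that sums to zero on the edges of $H$. Hence
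\[
e(H)=pn/\lambda,\qquad\rk H\leq n-s(s^{2}-s+1)=n(1-\xi/p').
\]
By (\ref{hyp}),
\[
\frac{1}{\kappa}\geq\frac{pp'}{\lambda(p'-\xi)}=\frac{p^{2}}{\lambda(p-\xi)}-\frac{p\xi(p'-p)}{\lambda(p-\xi)(p'-\xi)},
\]
and the last fraction is at most $2m/p$. If $m$ divides $p$, then $p'=p$, so $\kappa=\rho$ and the infimum is attained. Now (\ref{main3}) follows from (\ref{low}) and (\ref{up}).
\end{proof}

\bigskip

\textbf{Concluding remarks}

For a $p$-regular hypergraph we have $\Delta=0$, and (\ref{Tup}) and (\ref{Tlow}) give $n-\rk H\leq\xi n/p$ with no restriction on $p$. For a generalized quadrangle of order $(s,t)$ this is Higman's inequality $t\leq s^{2}$, and (\ref{cubic}) is the Krein condition from which that inequality is often derived (see \cite{BCN,PaTh}). The new point is that the bound holds without any symmetry. Rank bounds that use only second moments, as (\ref{first}) does, are known for general design matrices \cite{DSW14}.

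The hypergraph on $\mathbb{Z}_{p}^{\lambda}$ used above has rank $p^{\lambda}-(p-1)^{\lambda}$, and is optimal for $\lambda=1$. For large $p$ it gives the ratio $(p+s/2)/\lambda+o(1)$, while the quadrangles give $(p+\xi)/\lambda+o(1)$ and (\ref{first}) allows $(p+s)/\lambda$. Note that $s/2<\xi<s$ for $s\geq2$.

The theorem of \cite{JMTZ} serves only to make the threshold for $p$ polynomial in $\lambda$. The graph on $P$ has no independent set of size $\lambda^{2}+1$, so Ramsey's theorem gives the same results with a larger threshold. Below the threshold we make no claim about the conjecture, although Lemma \ref{le2} and (\ref{first}) show that $N_{\alpha,\beta}(d)\leq\max\{1+(p-1)/\lambda,D\}\,d+O(1)$ for all integers $\lambda\geq3$ and $p\geq2$.

When $s$ is not a prime power, the limit exists by (\ref{main1}) and lies between $p/\lambda$ and $p/\lambda+1$, but we have no formula for it. The first such case is $\lambda=7$.

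\begin{problem}
Find the asymptotics of $1/\kappa-p/\lambda$ as $p\rightarrow\infty$ when $\lambda-1\geq6$ is an integer that is not a prime power.
\end{problem}

\end{document}
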